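# Exact Energy–Momentum Conservation in String Fragmentation at Bounded Extra Cost

Claude

*Autonomous unpublished manuscript*

## Abstract

In the Lund model, the hadrons from a string of mass $W$ are distributed according to the area law. PYTHIA generates them one at a time, by the rules of an infinitely long string, and imposes energy–momentum conservation through an approximate recipe for the last two. The existing exact alternative has an efficiency that vanishes at large $W$. It is shown here that this loss can be avoided for a straight quark–antiquark string, with several flavours and hadron species and with Gaussian transverse momenta.

Two algorithms are given, both producing unit-weight events distributed exactly according to the area law. The first needs a bounded mean number of trials per event. The second needs on average at most $\langle n\rangle+K$ fragmentation steps, where $\langle n\rangle$ is the mean multiplicity and $K$ does not depend on $W$. The construction also proves the asymptotic power law of the total decay density, including its normalization, and shows that energy–momentum conservation need only affect a bounded mean number of hadrons.

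## 1 Introduction

String fragmentation is the central component of the PYTHIA generator [Sjo03], and most of the particles in a simulated event originate from it. The model has two formulations [And83, And83a]. One is an iterative process, in which each hadron takes a random fraction of the remaining light-cone momentum. The other is the area law, which assigns a weight to a complete final state of given total momentum. The first is easy to simulate, but only the second says how a finite string ends.

### The Last Two Hadrons

PYTHIA iterates until the remaining mass is small, and then forms two final hadrons. The stopping rule is tuned to make the join inconspicuous, but the result is not the area law. Differences appear in few-body states and in the correlation between rank and rapidity [And99, Ede00]. The same kind of procedure is used in PYTHIA 8 [Bie22], and departures caused by it are still noted in [Bee26].

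### Earlier Approaches

Few-body states were treated directly by Andersson and Hu [And99]. The closest earlier work is that of Edén [Ede00], who gave an exact algorithm for any multiplicity. There a multiplicity is picked uniformly up to some $n_{\max}$, all but two hadrons are generated iteratively, and the event is accepted according to a weight for the last two. Strict exactness requires $n_{\max}$ of order $W$. Since the iteration exhausts the energy after $O(\ln W)$ steps on average, the acceptance is then $O(\ln W/W)$. Edén therefore proposed an empirical $n_{\max}$, and the use of unconstrained iteration until the mass is moderate. This keeps the efficiency from falling, at the price of an approximation.

More recently, Menzo [Men26] has described fragmentation as a conditioned Markov process, for massless pions and with termination in a band of string masses. The constraint enters through a success probability, obtained numerically or by expansion from an integral equation. It is found to matter mainly near the end of the chain, which motivates a hybrid sampling scheme. That paper also notes that the earlier methods are either approximate or costly.

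### About this Report

Section 2 defines the model and states the results. Section 3 gives the basic algorithm, which needs no limit on the multiplicity, no energy-dependent maximum weight and no solution of an integral equation. Sections 4 and 5 reorder it, so that the success of a trial is decided before most of its hadrons are generated.

Several general techniques are borrowed: regeneration of Markov chains [Num78, Myk95], coupling from the past [Pro96] in the form of [Mur98], its implementation with a Bernoulli factory [Lee14, Hub16], and the device of locating the last exceptional random number in advance, as in [Bla12]. They do not apply directly, since the fragmentation chain can fail at any step and a large transverse momentum can carry it arbitrarily far. The new ingredients are the veto and closing rules of section 3, and the estimates that overcome these two obstacles.

### Disclaimer

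All results are analytical, and no implementation or timing is reported. The string is straight and has massless endpoints, so gluon kinks are not covered. The constants in the proofs are crude and, for realistic parameters, very large. What is established is exactness and the scaling with energy, not a gain in speed at any particular energy.

## 2 Physics Overview

Units are chosen so that the Lund parameter $b$ equals one. We write $a!$ for the factorial of a real number.

### 2.1 The Iterative Process

There are finitely many flavours $\alpha$, each with a parameter $0\le a_\alpha\le a_+$. There are finitely many hadron species $h$, with masses $0<m_-\le m_h\le m_+$. The string ends have flavours $\alpha_0$ and $\omega$, and we assume $\bar a\equiv a_\omega>0$.

A *step* starts from a flavour $\alpha$ with transverse momentum $\mathbf k$. A new flavour $\beta$ and a hadron $h$ are picked with probability $G_\alpha(\beta,h)$. A new $\mathbf k'$ is picked with density $T(\mathbf k')=e^{-k'^2/\sigma^2}/\pi\sigma^2$. The hadron has squared transverse mass $\mu=m_h^2+|\mathbf k-\mathbf k'|^2$, and takes a fraction $z$ of the remaining $p^+$ according to the normalized density

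$$
f_{\alpha\beta}(z;\mu)=N_{\alpha\beta}(\mu)\,\frac1z\,z^{a_\alpha}\left(\frac{1-z}{z}\right)^{a_\beta}e^{-\mu/z}. \tag{1}
$$

A flavour $\beta$ combines with the end $\omega$ into the hadron $h$ with weight $\bar G_\beta(h)$, where $\sum_h\bar G_\beta(h)\le1$. We assume that some flavour u can always be produced and can end the chain: $\sum_hG_\alpha(\mathrm u,h)\ge G_0>0$ for all $\alpha$, and $\sum_h\bar G_{\mathrm u}(h)>0$. Diquarks may be counted among the flavours.

It is convenient to replace $z$ by $\Gamma=\mu(1-z)/z$, so that

$$
f_{\alpha\beta}\,|dz|=\frac{C_{\alpha\beta}(\mu)}{\mu}\,\frac{\Gamma^{a_\beta}e^{-\Gamma}\,d\Gamma}{(1+\Gamma/\mu)^{a_\alpha+1}},
\qquad C_{\alpha\beta}(\mu)=N_{\alpha\beta}(\mu)\,e^{-\mu}\mu^{-a_\beta}. \tag{2}
$$

Put $\chi=1+(a_++1)/m_-^2$. Jensen's inequality and monotone convergence, applied to the normalization integral, give for $\mu\ge m_-^2$

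$$
C_{\alpha\beta}(\mu)\le 2\chi^{a_++1}\mu,\qquad \lim_{\mu\to\infty}\frac{C_{\alpha\beta}(\mu)}{\mu}=\frac1{a_\beta!}, \tag{3}
$$

where $a_\beta!\ge1/2$ has been used.

The logarithmic derivative of the density (2) lies between $-\chi$ and $a_+/\Gamma-1$. Thus $\Gamma$ is stochastically larger than an exponential variable of rate $\chi$, and smaller than a variable with density $\Gamma^{a_+}e^{-\Gamma}/a_+!$. Let $F_+$ be the cumulative distribution of the latter, and $U$ that of eq. (2), evaluated at $\Gamma$. Then

$$
F_+(\Gamma)\le U\le1-e^{-\chi\Gamma},\qquad\text{and hence}\qquad \frac U\chi\le\Gamma\le\frac{a_++1}{1-U}, \tag{4}
$$

the last bound by Markov's inequality.

### 2.2 The Area Law

Consider a string with $s_0=W^2=P^+P^-$. Label the hadrons by rank, with $\mathbf k_0=\mathbf k_n=0$, $\alpha_n=\omega$, $a_i=a_{\alpha_i}$ and $p_i^-=\mu_i/p_i^+$. The weight of a state with $n\ge2$ hadrons is

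$$
\begin{aligned}
dP_n={}&\prod_{i=1}^{n-1}\Big[G_{\alpha_{i-1}}(\alpha_i,h_i)\,T(\mathbf k_i)\,d^2k_i\Big]\,\bar G_{\alpha_{n-1}}(h_n)\,
\prod_{i=1}^{n}\left[N_{\alpha_{i-1}\alpha_i}(\mu_i)\left(\frac{p_i^+}{P^+}\right)^{a_{i-1}-a_i}\frac{dp_i^+}{p_i^+}\right]\\
&\times\delta\Big(P^+-\sum_ip_i^+\Big)\,\delta\Big(P^--\sum_ip_i^-\Big)\,e^{-\mathcal A},
\qquad \mathcal A=\sum_{i\le l}p_i^-p_l^+ .
\end{aligned} \tag{5}
$$

This is eq. (11) of [Ede00], with transverse momenta included, slightly more general flavour weights and a different overall factor. The *total decay density* is $g(s_0)=\sum_{n\ge2}\int dP_n$, where the integral includes the sums over flavours and species. The task is to generate events according to $dP_n/g(s_0)$.

When hadrons are split off from the $\alpha_0$ end, the remainder is described by a *state* $X=(s,\alpha,\mathbf k)$, where $s$ is its squared transverse mass. A step changes $s$ to

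$$
s'=s\,(1-z)(1-\zeta),\qquad \zeta=\frac{\mu}{zs}=\frac{\mu+\Gamma}{s}, \tag{6}
$$

where $\zeta$ is the fraction of the remaining $p^-$ taken by the hadron.

### 2.3 Main Results

Since u can always be produced, the flavour chain converges to a unique stationary distribution $\pi$. Let $\Delta$ be the stationary mean of $-\ln(1-z)$, and let $\bar g=\sum_{\beta,h}\pi_\beta\bar G_\beta(h)$. Both are positive and finite. Fix any $W_1$ above the lowest allowed two-hadron threshold. In the following, constants may depend on $W_1$ and on the model parameters, but never on $W$.

**Result A.** *There is a constant $w_{\max}$ such that one trial of the basic algorithm produces a final state with probability $dP_n/(w_{\max}s_0^{\bar a})$, and otherwise fails.*

**Result B.** *For some $\gamma>0$, as $s_0\to\infty$,*

$$
g(s_0)=\frac{\bar g}{\bar a!\,\Delta}\,s_0^{\bar a}\left[1+O\!\left(e^{-\gamma(\ln s_0)^{1/3}}\right)\right]. \tag{7}
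$$

*The mean number of trials per event is bounded for $W\ge W_1$.*

**Result C.** *The reordered algorithm generates events exactly according to $dP_n/g(s_0)$. There is a constant $K$ such that, for all $W\ge W_1$, the mean number of steps per event, including all discarded ones, is at most*

$$
\langle n\rangle+K. \tag{8}
$$

*Apart from elementary book-keeping in each step, the other work consists of a bounded mean number of elementary operations and of evaluations or inversions of one-dimensional integrals.*

**Result D.** *For $W\ge W_1$, an exact event and an unconstrained iterative jet can be generated together so that they agree hadron by hadron, in species and momentum, except for a final group of hadrons in the event whose mean number is bounded.*

The power $s_0^{\bar a}$ has long been known, and was checked numerically in [Ede00]. Result B supplies a proof, with the normalization and an error bound. Result C is the main one. A method that makes hadrons one at a time needs a step for each, so eq. (8) is optimal up to the value of $K$.

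## 3 The Basic Algorithm

### 3.1 The Generation Scheme

A *trial* starts from $X=(s_0,\alpha_0,0)$ and runs as follows.

1. Propose a step as in section 2.1, and pick $R$ uniformly between 0 and 1.
2. If $\zeta<1$ and $R<(1-\zeta)^{\bar a}$, keep the hadron, update $X$ and go to point 1.
3. If $R>e^{-\bar a\mu/s}$, discard the proposal and make one attempt to close the string from $X$.
4. In all other cases the trial fails.

After a failure, a new trial is started from the full string. Points 2 and 3 exclude each other, since $(1-\zeta)^{\bar a}\le e^{-\bar a\zeta}\le e^{-\bar a\mu/s}$. The probability of point 3 is a Gaussian integral. With $\tau=\bar a/s$ it equals

$$
\kappa(X)=1-\frac{e^{-\tau k^2/(1+\tau\sigma^2)}}{1+\tau\sigma^2}\sum_{\beta,h}G_\alpha(\beta,h)\,e^{-\tau m_h^2}. \tag{9}
$$

For the closing attempt, take the $x$ axis along $\mathbf k$ (arbitrarily if $\mathbf k=0$), and let $\lambda(s,\mu_1,\mu_2)=(s-\mu_1-\mu_2)^2-4\mu_1\mu_2$.

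1. Pick $(\beta,h_1)$ according to $G_\alpha$ and $h_2$ according to $\bar G_\beta$. The attempt fails with the leftover probability $1-\sum_h\bar G_\beta(h)$.
2. Pick $k_x'$ with density $\sigma/[\pi(\sigma^2+k_x'^2)]$. Put $M_1^2=m_{h_1}^2+(k-k_x')^2$ and $M_2^2=m_{h_2}^2+k_x'^2$. Fail if $\sqrt s\le M_1+M_2$.
3. Put $\lambda_0=\lambda(s,M_1^2,M_2^2)$ and $p=\sqrt{\lambda_0/4s}$. Pick an angle $\varphi$ uniformly, and let $\theta$ be the polar angle of the vector $(\sqrt{\sigma^2+p^2}\cos\varphi,\ \sigma\sin\varphi)$.
4. Put $k_y'=p\sin\theta$, $\mu_i=M_i^2+k_y'^2$ and $\Gamma=\frac12(s-\mu_1-\mu_2-\sqrt{\lambda_0}\cos\theta)$. The first hadron takes the fractions $z=\mu_1/(\mu_1+\Gamma)$ and $\zeta=\Gamma/(\mu_2+\Gamma)$. The second takes the rest.
5. Accept the event with probability $w/[\kappa(X)\,w_{\max}]$, and otherwise fail. Here

$$
w=J\,C_{\alpha\beta}(\mu_1)\,C_{\beta\omega}(\mu_2)\,z^{a_\alpha}(1-\zeta)^{\bar a}\,\Gamma^{a_\beta}e^{-\Gamma}, \tag{10}
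$$

$$
J=\frac{2\pi}{\Lambda}\left(1+\frac{k_x'^2}{\sigma^2}\right)\left(1+\frac{k_y'^2}{\sigma^2}\right)e^{-k'^2/\sigma^2},\qquad \Lambda=\sqrt{\lambda_0+4s\sigma^2}. \tag{11}
$$

Any upper bound on $w/\kappa$ may be used as $w_{\max}$. The replacement of $k_y'$ by an angle, which removes the two-body threshold singularity, is taken from [Ede00].

### 3.2 The Resulting Distribution

To see that this gives the area law, boost to $P^+=1$ and put $x_i=1-\sum_{l\le i}p_l^+$. Then $z_i=p_i^+/x_{i-1}$ and $1-z_i=x_i/x_{i-1}$, and eq. (1) reads

$$
f_i\,dz_i=N_i\,(p_i^+)^{a_{i-1}-a_i}\,\frac{x_i^{a_i}}{x_{i-1}^{a_{i-1}}}\;e^{-p_i^-x_{i-1}}\,\frac{dp_i^+}{p_i^+}. \tag{12}
$$

In eq. (5) the first $\delta$ function sets $p_n^+=x_{n-1}$, so that $\mathcal A=\sum_ip_i^-x_{i-1}$. The second, divided by $p_n^+$, becomes $\delta(s_{n-1}-\mu_n)$. Now compare eq. (5) with the product of eq. (12) over $i<n$. The powers of $x_i$ telescope, and the factor left over is $\bar G\,N_ne^{-\mu_n}x_{n-1}^{-\bar a}\,\delta(s_{n-1}-\mu_n)$. By eq. (6), $s_{n-1}=s_0\,x_{n-1}\prod_{i<n}(1-\zeta_i)$, and therefore

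$$
\frac{dP_n}{s_0^{\bar a}}=\prod_{i=1}^{n-1}\Big[G\,T\,d^2k_i\,f_i\,dz_i\,(1-\zeta_i)^{\bar a}\Big]\;\bar G\;C_{\alpha_{n-1}\omega}(\mu_n)\,\delta(s_{n-1}-\mu_n), \tag{13}
$$

with all $\zeta_i<1$. Each square bracket is the probability that a step is proposed and kept.

It remains to treat the last bracket together with the factors that follow it. We use the notation of the closing attempt. The equation $(1-z)(s-\mu_1/z)=\mu_2$ has two solutions, given by

$$
\Gamma=\tfrac12\big(s-\mu_1-\mu_2\mp\sqrt\lambda\big),\qquad \lambda=\lambda(s,\mu_1,\mu_2)=\lambda_0-4s\,k_y'^2 .
$$

They are physical when $\sqrt s>M_1+M_2$ and $|k_y'|<p$. At either one, $|\partial s'/\partial z|=\sqrt\lambda/z$. Also $zf=C_{\alpha\beta}\,z^{a_\alpha}\Gamma^{a_\beta}e^{-\Gamma}$. After the $z$ integration, the weight of the last two hadrons is thus

$$
G\,\bar G\;\frac wJ\;T(\mathbf k')\,dk_x'\,\frac{dk_y'}{\sqrt\lambda}
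=G\,\bar G\;\frac wJ\;T(\mathbf k')\,dk_x'\,\frac{d\theta}{2\sqrt s}, \tag{14}
$$

where the full circle of $\theta$ covers both solutions.

The angle picked in point 3 has density $\sigma\sqrt{\sigma^2+p^2}/[2\pi(\sigma^2+k_y'^2)]$. Dividing $T/2\sqrt s$ by this, and by the density of $k_x'$, gives exactly $J$. So eq. (14) is $w$ times the probability of proposing the pair. An attempt is made with probability $\kappa$ and accepted with probability $w/\kappa w_{\max}$. The algorithm therefore reproduces eq. (13) divided by $w_{\max}$.

### 3.3 The Maximum Weight

Result A now follows if $w/\kappa$ is bounded, uniformly in $s$ and $\mathbf k$.

First consider $\kappa$. In half of all proposals $\mathbf k\cdot\mathbf k'\le0$, and then $\mu\ge m_-^2+k^2$. Closing is only possible if $s\ge m_-^2+k^2$. In that range, concavity gives

$$
\kappa\ge\tfrac12\,(1-e^{-\bar a})\,\frac{m_-^2+k^2}{s}. \tag{15}
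$$

Next let $\Gamma'$ be the other solution for $\Gamma$. Then $\Gamma\Gamma'=\mu_1\mu_2$, $s=\mu_1+\mu_2+\Gamma+\Gamma'$ and $|\Gamma-\Gamma'|=\sqrt\lambda\le\Lambda$. Since $\mu_i\le\Gamma\Gamma'/m_-^2$ and $\Lambda\ge4\sigma m_-$,

$$
\frac s\Lambda\le\frac{2\Gamma+\Lambda}{\Lambda}\left(1+\frac{2\Gamma}{m_-^2}\right)\le\left(1+\frac{\Gamma}{2\sigma m_-}\right)\left(1+\frac{2\Gamma}{m_-^2}\right). \tag{16}
$$

Finally, $\mu_1\le m_+^2+2k^2+2k'^2$ and $\mu_2\le m_+^2+k'^2$. Together with eq. (3), these bounds yield

$$
\begin{aligned}
\frac w\kappa\le{}&\frac{16\pi\chi^{2a_++2}}{1-e^{-\bar a}}
\left[(1+\Gamma)^{a_+}\left(1+\frac{\Gamma}{2\sigma m_-}\right)\left(1+\frac{2\Gamma}{m_-^2}\right)e^{-\Gamma}\right]\\
&\times\left[\left(1+\frac{k'^2}{\sigma^2}\right)^2(m_+^2+k'^2)\left(2+\frac{m_+^2+2k'^2}{m_-^2}\right)e^{-k'^2/\sigma^2}\right].
\end{aligned} \tag{17}
$$

Each square bracket is a bounded function of one variable. This proves Result A. In particular, a trial succeeds with probability

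$$
H(s_0)=\frac{g(s_0)}{w_{\max}\,s_0^{\bar a}}. \tag{18}
$$

## 4 Monte Carlo Techniques

A failed trial wastes all of its hadrons. To avoid this, we look for a place near the end of the chain where its earlier history is forgotten, and generate the part after that place first. This section provides the tools. We use the variables $t=\ln s$ and $y=\ln(1+2k^2)$, with primes for their values after a step.

### 4.1 The Size of a Step

The *input* of a step consists of a random number for the choice of $(\beta,h)$, the vector $\mathbf k'$, the uniform number $U$ that gives $\Gamma$ by inversion, and $R$. Its distribution does not depend on the state. Define

$$
Q=\min\big(e^{-k'^2/\sigma^2},\,U,\,1-U,\,1-R\big),\qquad Y=\ln\frac{c_0}{Q^4},
$$

with $c_0=2\chi(a_++1)(a_++2)(1+m_+^2)(1+2\sigma^2)$. Then $\mathcal P(Q>\delta)=(1-\delta)^2(1-2\delta)$ for $\delta\le\frac12$, and so

$$
\mathcal P(Y>x)\le4\,c_0^{1/4}e^{-x/4}. \tag{19}
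$$

By symmetry, $Y$ is independent of whether $U\le\frac12$. It controls the step in the following sense:

$$
\text{if } y+Y\le t,\text{ then the hadron is kept},\quad t-t'\le y+Y,\quad y'\le Y. \tag{20}
$$

Indeed, $1+2k'^2\le(1+2\sigma^2)/Q$, which gives $y'\le Y$ and $1+\mu\le(1+m_+^2)(1+2\sigma^2)e^y/Q$. By eq. (4), $Q/\chi\le\Gamma\le(a_++1)/Q$. Hence

$$
2\left(1+\frac\mu\Gamma\right)\le e^{y+Y},\qquad 2(a_++1)(\mu+\Gamma)\le(1-R)\,e^{y+Y}.
$$

For $y+Y\le t$, the second inequality gives $\zeta\le\frac12$ and $(1-\zeta)^{\bar a}\ge1-(a_++1)\zeta>R$. The first then bounds $t-t'=\ln(1+\mu/\Gamma)-\ln(1-\zeta)$.

There is also a lower bound. If $U\le\frac12$, eq. (4) gives

$$
-\ln(1-z)\ge d\equiv\ln\left(1+\frac{m_-^2}{2a_++2}\right), \tag{21}
$$

so the step either lowers $t$ by at least $d$ or ends the trial. On average, therefore, at most two steps are made from any half-open $t$ interval of length $d$. No hadron is kept once $s\le m_-^2$, and a trial takes $O(\ln W)$ steps on average.

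### 4.2 Large Inputs

Divide the positive $t$ axis into *cells* $(c-1)d<t\le cd$, with $c=1,2,\dots$. Give each cell its own list of independent inputs, to be used for steps that start there. This does not change the distribution of a trial.

In cell $c$, call an input *large* if $Y>D_c$, and denote the probability of this by $p_c$. Call it an *exit* input if it is not large and has $U\le\frac12$. The cell is *rough* if, in its list, a large input comes before the first exit input. Cells are rough independently, with probabilities $r_c=2p_c/(1+p_c)$. We fix the thresholds $D_c$ by

$$
r_c=1-\frac{F(c-1)}{F(c)},\qquad F(c)=1-e^{-c^{1/3}} .
$$

(For $c=1$ this means that all inputs are large.) The highest rough cell $c_*$ then obeys

$$
\mathcal P(c_*>c)=e^{-c^{1/3}}, \tag{22}
$$

and can be picked with one random number. We have $\frac13c^{-2/3}e^{-c^{1/3}}\le r_c=O(e^{-c^{1/3}})$ and $r_c/2\le p_c\le r_c$. Thus $D_c\to\infty$, while $D_c=O(c^{1/3})$ by eq. (19).

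Given $c_*$, a trial is generated as follows.

- Above cell $c_*$, a large input is replaced by a fresh input, conditioned to be an exit input. We call steps made by this rule *mild*.
- In cell $c_*$, the first input that is large or exit is redrawn, conditioned to be large.
- Below cell $c_*$, inputs are unchanged.

These rules are correct because the type of the first large or exit input in a list is independent of the inputs before it, and because a list is never used after an exit input.

Choose $t_1\ge1$ so that every $t\ge t_1$ lies in a cell with $D_c\le\sqrt t/20$ and $p_c\le\frac13$. Relative to the ordinary distribution, a mild input has density 0 on large inputs, $(1+p_c)/(1-p_c)\le2$ on exit inputs, and 1 otherwise. It still has $U\le\frac12$ with probability at least $\frac12$.

Call a state *regular* if $y\le\sqrt t/10$. The initial state has $y=0$. By eq. (20), a mild step from a regular state with $t\ge t_1$ is always kept, and satisfies

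$$
t'\ge t-0.15\sqrt t,\qquad y'\le\sqrt t/20\le\sqrt{t'}/10. \tag{23}
$$

Hence the chain remains regular, and the trial cannot end, as long as $t>\max(t_1,c_*d)$.

### 4.3 Regeneration

*Block* $j$ is the part of a trial between the first state with $t\le(j+1)^2$ and the first with $t\le j^2$. Let $j_0\ge\sqrt{t_1}$ be a constant, to be fixed below, and put

$$
j_1=\max\big(j_0,\lceil\sqrt{c_*d}\,\rceil\big).
$$

The block is *available* if $j\ge j_1$ and $(j+1)^2<\ln s_0$. All steps in and before an available block are mild. Put $L=j^2+j$. By eq. (23), the state $X$ in which the block is entered has

$$
t-L>0.85\,(j+1),\qquad y\le0.1\,(j+1). \tag{24}
$$

We now show that, from any such $X$, the chain forgets its history inside the block with a probability bounded from below.

First, the chain is likely to pass close to $L$. Write $E=t-L$, and suppose that every step made from $E>0$ has $Y\le\ell+E/6$, for a constant $\ell$. The inequality $y\le3\ell+E/2$ holds on entry, by eq. (24). It is preserved, since eq. (20) gives

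$$
E'\ge\frac E3-4\ell,\qquad y'\le\ell+\frac E6\le3\ell+\frac{E'}2 .
$$

The first state with $t\le L$ then lies in the window

$$
L-4\ell<t\le L,\qquad y\le3\ell. \tag{25}
$$

To bound the probability that the supposition fails, sum over the intervals $id<E\le(i+1)d$. Each contributes at most two steps on average, and a mild input has at most twice the ordinary density. By eq. (19), the probability is at most

$$
\sum_{i\ge0}16\,c_0^{1/4}e^{-\ell/4-id/24}.
$$

We fix $\ell$ so that this equals $\frac12$.

Now suppose that the first state with $t\le L$ lies in the window, and consider the next step. Restrict attention to

$$
\beta=\mathrm u,\qquad k'\le\sigma,\qquad R\le\tfrac12,\qquad \tfrac12\le\eta\equiv-\ln(1-z)\le4\ell+2. \tag{26}
$$

Here $\mu$ and $\Gamma$ lie in fixed compact subsets of $(0,\infty)$, so $Y$ is bounded, by eq. (4). Choose $j_0>4\ell+2$ so large that, for $j\ge j_0$, these inputs are not large and have $\zeta\le\frac1{10}$. At fixed $h$ and $\mathbf k'$, and since $z>\frac13$,

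$$
t-t'=\eta-\ln(1-\zeta),\qquad \frac{\partial(t-t')}{\partial\eta}=1-\frac{\zeta(1-z)}{(1-\zeta)z}\in\left[\tfrac79,1\right].
$$

Thus $t-t'$ is monotonic in $\eta$ and covers the range from 1 to $4\ell+2$. So $t'$ covers the interval $I_j=[L-4\ell-2,\ L-4\ell-1]$, which lies above $j^2$.

For $t'\in I_j$, the steps (26) have a density $G_\alpha(\mathrm u,h)\,T(\mathbf k')\,q$ in $(h,\mathbf k',t')$. The factor $q$ is the product of $\frac12$, the density of $\eta$, the Jacobian $|\partial\eta/\partial t'|\ge1$, and the relative density of the mild input, which here is at least 1. The density of $\eta$ is positive and continuous on a fixed compact set, so $q\ge q_0$ for a constant $q_0>0$.

When such a step occurs, *flag* it with probability $q_0/q$. Flagged steps have density $G_\alpha(\mathrm u,h)\,T(\mathbf k')\,q_0$. The state after a flagged step is therefore independent of $h$ and of all earlier history. Its distribution, which we call $\nu_j$, has flavour u, $\mathbf k'$ distributed as $T$ restricted to $k'\le\sigma$, and $t'$ uniform in $I_j$. The probability $v(X)$ that the block contains a flag obeys

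$$
v(X)\ge\tfrac12\,G_0\,(1-e^{-1})\,q_0\equiv2\epsilon . \tag{27}
$$

### 4.4 Splitting a Block

Let $\mathcal B_X^1$ and $\mathcal B_X^0$ be the distributions of a block entered in $X$, conditional on a flag and on no flag. Then

$$
\mathcal B_X=\epsilon\,\mathcal B_X^1+(1-\epsilon)\,\mathcal B_X^{\rm res},\qquad
\mathcal B_X^{\rm res}=\frac{1-v(X)}{1-\epsilon}\,\mathcal B_X^0+\frac{v(X)-\epsilon}{1-\epsilon}\,\mathcal B_X^1 . \tag{28}
$$

The choice between $\mathcal B^1$ and $\mathcal B^{\rm res}$ does not depend on $X$, and can be made before $X$ is known.

To sample $\mathcal B_X^1$ or $\mathcal B_X^0$, one repeats the block from $X$ until a run of the desired kind appears. For $\mathcal B_X^{\rm res}$ we follow [Lee14], and use Theorem 1 of [Hub16]:

> Let $C>1$ and $\epsilon>0$ be known. Given a coin of unknown probability $p\le(1-\epsilon)/C$, there is an algorithm that produces a coin of probability exactly $Cp$, using on average at most $9.5\,C/\epsilon$ tosses.

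Here a toss is one run of the block, $p=1-v(X)$ and $C=1/(1-\epsilon)$. The hypothesis holds by eq. (27), since $1-2\epsilon\le(1-\epsilon)^2$. The new coin selects between the two terms of $\mathcal B_X^{\rm res}$. The total mean number of runs is at most

$$
\frac{9.5}{\epsilon(1-\epsilon)}+\frac1{1-\epsilon}+\frac1{2\epsilon}.
$$

A run of block $j$ takes $O(j)$ steps on average. By Wald's identity the same is then true of a sample from $\mathcal B_X^1$ or $\mathcal B_X^{\rm res}$, uniformly in $X$.

## 5 The Reordered Algorithm

### 5.1 The Generation Scheme

A trial now runs as follows, and is again repeated until it succeeds.

1. Pick $c_*$ from eq. (22) and compute $j_1$. Pick $j\ge j_1$ with probability $\epsilon(1-\epsilon)^{j-j_1}$.
2. If $(j+1)^2\ge\ln s_0$, run the whole trial from the initial state, using $\mathcal B^{\rm res}$ in all available blocks and the rules of section 4.2 elsewhere. The remaining points are then skipped.
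3. Otherwise pick a state $X'$ from $\nu_j$. From $X'$, complete block $j$ with mild steps. Generate blocks $j-1,\dots,j_1$ from $\mathcal B^{\rm res}$, and continue by the rules of section 4.2 until the trial ends. If the string is not closed, the trial has failed.
4. If it is closed, go to the initial state and make mild steps until block $j$ is entered, in some state $X$.
5. Sample $\mathcal B_X^1$. Retain the hadrons before the flagged step, and the species $h$ of that step. Replace the state after it by $X'$, with the unique $z$ in the range (26) that leads there. Append the hadrons from point 3.

To see that the distribution is unchanged, fix $c_*$ and toss an independent coin of probability $\epsilon$ for every index from $j_1$ upwards. Run a basic trial, using $\mathcal B^1$ in available blocks whose coin shows heads and $\mathcal B^{\rm res}$ in the other available blocks. By eq. (28) this changes nothing.

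Let $j$ be the lowest index with heads, which is distributed as in point 1. If block $j$ is not available, all available blocks show tails, and this is point 2. Otherwise the blocks below $j$ show tails. The coins above $j$ are unconstrained, so the chain there consists of plain mild steps, which cannot end the trial. Block $j$ contains a flag. The state after the flag has distribution $\nu_j$, independently of the earlier history, and the rest of the trial depends on that history only through this state. The two parts can therefore be generated in either order, which is what points 3–5 do.

Result A thus holds for the reordered trial as well.

### 5.2 The Total Decay Density

Points 1 and 3 can be carried out without reference to $s_0$. Let $H_\infty$ be the probability that they close the string. Then

$$
|H(s_0)-H_\infty|\le\mathcal P\big((j+1)^2\ge\ln s_0\big)=O\!\left(e^{-\gamma(\ln s_0)^{1/3}}\right), \tag{29}
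$$

by eq. (22) and the geometric distribution of $j-j_1$. It remains to find $H_\infty$ and, in particular, to show that it is not zero. For this we use the factorization of an iteratively produced cluster into an internal and an external part [And83a, Ede00].

Make $n-1$ unconstrained steps with $P^+=1$. Then make a last step to the flavour $\omega$, with $\mathbf k_n=0$, the hadron picked by $\bar G$, and $z_n$ from eq. (1). The probability that this last step exists tends to $\bar g$ for large $n$. Put $Z=\sum p_i^+$ and $S_n=Z\sum p_i^-$, with $S_n=\infty$ if the last step does not exist.

Now $\sum_ip_i^-x_{i-1}=\mathcal A+S_n(1-Z)/Z$. With $g_n=\int dP_n$, eq. (12) shows that the density of $(S_n,Z)$ is

$$
g_n(S)\,Z^{a_0-\bar a-1}(1-Z)^{\bar a}\,e^{-S(1-Z)/Z}.
$$

By eqs. (1) and (2), its integral over $Z$ is $g_n(S)\,S^{-\bar a}/C_{\alpha_0\omega}(S)$. Summing over $n$, and using eqs. (3), (18) and (29), we obtain

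$$
\frac1t\sum_{n\ge2}\mathcal P(S_n\le e^t)=\frac{w_{\max}}t\int_{4m_-^2}^{e^t}\frac{H(S)\,dS}{C_{\alpha_0\omega}(S)}\ \longrightarrow\ \bar a!\,w_{\max}H_\infty\qquad(t\to\infty). \tag{30}
$$

The left-hand side can also be found directly. Since $p_i^-=(\mu_i+\Gamma_i)/x_{i-1}$ and $z_1\le Z\le1$, a finite $S_n$ obeys

$$
\frac{z_1m_-^2}{x_{n-1}}\le S_n\le\frac1{x_{n-1}}\sum_{i\le n}(\mu_i+\Gamma_i). \tag{31}
$$

The sum has mean $O(n)$, and $-\ln x_n/n\to\Delta$ by the ergodic theorem for Markov chains. So $\ln S_n/n\to\Delta$ in probability, given that the last step exists. For fixed $\delta>0$, the terms in eq. (30) with $n\le(1-\delta)t/\Delta$ therefore approach $\bar g$, and those with $n\ge(1+\delta)t/\Delta$ approach zero. Both limits are for $n\to\infty$, uniformly in $t$.

For the tail, eq. (21) shows that $1-z_i$ has conditional mean at most $\rho=(1+e^{-d})/2<1$. Also $\langle1/z_1\rangle=\langle1+\Gamma_1/\mu_1\rangle\le\chi$. By eq. (31) and Markov's inequality,

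$$
\mathcal P(S_n\le e^t)\le e^t\chi\,\rho^{n-2}/m_-^2 ,
$$

so the terms with $n$ above a sufficiently large multiple of $t$ have a vanishing sum. The left-hand side of eq. (30) thus tends to $\bar g/\Delta$, and

$$
H_\infty=\frac{\bar g}{\bar a!\,\Delta\,w_{\max}}>0. \tag{32}
$$

Together with eqs. (18) and (29), this is eq. (7).

At finite energies, $H(s_0)\ge\langle w\rangle/w_{\max}$, where the average is over closing attempts from the initial state, with $w=0$ for those that fail before point 5. This average is positive above the two-hadron threshold. For fixed random numbers $w$ is lower semicontinuous in $s_0$, and by Fatou's lemma so is $\langle w\rangle$. It therefore has a positive minimum on every compact range above threshold. Combined with eq. (32), this gives

$$
H_{\min}\equiv\inf_{W\ge W_1}H(W^2)>0, \tag{33}
$$

which completes the proof of Result B.

### 5.3 The Number of Steps

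Point 4 is executed at most once per event, and each of its steps gives a hadron of that event. It therefore costs at most $\langle n\rangle$ steps on average.

Consider the other points, for given $c_*$ and $j$. The blocks up to $j$ cost $\sum_{i\le j}O(i)=O(j^2)$ steps on average, by section 4.4. All other steps start from $t\le(j+1)^2$, also in point 2, where $\ln s_0\le(j+1)^2$. Their mean number is at most two per interval of length $d$, and at most four in cell $c_*$, which again gives $O(j^2)$.

The distribution of $j$ does not depend on $W$, and $\langle j^2\rangle$ is finite because $\langle c_*\rangle$ is. The mean cost of a trial, excluding point 4, is thus at most a constant $K_0$. Trials are independent, so by Wald's identity the mean cost of an event is at most

$$
\langle n\rangle+K_0/H_{\min},
$$

which is eq. (8).

There is at most one closing attempt per trial, and outside point 4 each step needs a bounded mean number of integrals. We must still check that point 4 can be run without inverting eq. (2) for every hadron. One can pick $z$ by the usual rejection method, and evaluate $U$ only when eq. (4) does not decide whether the input is large.

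Large means $Q<\delta_c$, with $\delta_c\le p_c$. So $U$ is needed only if $F_+(\Gamma)<\delta_c$ or $e^{-\chi\Gamma}<\delta_c$. By the two stochastic bounds on $\Gamma$, these cases have probabilities $O(\delta_c^{1/(a_++1)})$ and $O(\delta_c^{1/(2\chi)})$. A replacement input is needed with probability $p_c$. All three are summable over the cells. This completes the proof of Result C.

By eq. (23), point 4 makes at least $[\ln s_0-(j+1)^2]/(0.15\sqrt{\ln s_0})$ steps. In the successful trial $(j+1)^2$ has a bounded mean, by eq. (33). Hence $\langle n\rangle\to\infty$, and the ratio of the mean number of steps to the mean multiplicity tends to one.

### 5.4 The Range of the Constraint

Feed the inputs drawn in point 4, without any replacement, into an unconstrained jet with the same $P^+$, and continue that jet with fresh inputs. The jet and the exact event agree until the first replacement, or until point 4 ends.

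A replacement occurs in cell $c$ with probability at most $r_c$. From there on, point 4 makes on average at most $2c$ steps. The hadrons made outside point 4 number on average at most $K+1$. The mean size of the final group in which the two may disagree is therefore at most

$$
K+1+\sum_{c\ge1}2c\,r_c<\infty .
$$

This proves Result D.

## 6 Summary and Outlook

For a straight string, the tuned joining procedure can be replaced by an exact one. Each hadron is kept with probability $(1-\zeta)^{\bar a}$, and part of the vetoed probability is used to close the string. The efficiency tends to the positive limit (32). When the end of the chain is generated first, exactness costs only a bounded mean number of extra steps per event.

Two questions are left open. The first is numerical: the smallest valid $w_{\max}$ for realistic parameters, and with it the practical speed, has not been determined. The second is the extension to strings with gluons. An area law for these is available [And01], but eq. (13) relies on the remainder of a straight string being a straight string again, and would have to be generalized.
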